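\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{teo}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\kk}{\Bbbk}
\newcommand{\Vs}{\mathbf{V}(I_{sym})}
\newcommand{\tx}{\theta_x}
\newcommand{\ty}{\theta_y}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\ord}{ord}

\title{When Is the Symmetry Variety a Component\\ of the Center Variety?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jarrah, Laubenbacher and Romanovski proved that the variety of the Sibirsky ideal of a family of planar polynomial systems is irreducible, and conjectured that it is always a component of the center variety. We prove the conjecture for the full family of every degree and for homogeneous nonlinearities of every degree, and we show that the component is reduced. For arbitrary sets of monomials the conjecture is false. We give two infinite series of counterexamples and prove that, under two combinatorial conditions on the monomials, there are no others.
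\end{abstract}

\section{Introduction}

Poincar\'e observed that a singular point of a real planar system with nonzero imaginary eigenvalues is a center if the system is reversible with respect to a line through that point. This paper asks whether a general center of this kind can be deformed into centers that have no axis of symmetry.

Following Dulac \cite{Dul}, we work with complex systems
\begin{equation}\label{sys}
\begin{aligned}
\dot x&=xA(x,y), & A&=1-\sum_{(p,q)\in S}a_{pq}x^py^q,\\
\dot y&=-yB(x,y), & B&=1-\sum_{(p,q)\in S}b_{qp}x^qy^p.
\end{aligned}
\end{equation}
Here $S$ is a set of $l$ pairs of integers with $p\ge-1$, $q\ge0$ and $p+q\ge1$. The \emph{weight} of $(p,q)$ is $p-q$, and pairs of weight zero are \emph{resonant}. Real systems correspond to $y=\bar x$, $b_{qp}=\bar a_{pq}$ and imaginary time.

There is a unique power series $\Psi=xy+\cdots$, with no terms $(xy)^k$ for $k\ge2$, such that
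\[
xA\,\Psi_x-yB\,\Psi_y=\sum_{k\ge1}g_{kk}\,(xy)^{k+1}.
\]
The \emph{focus quantities} $g_{kk}\in\mathbb{Q}[a,b]$ generate the \emph{Bautin ideal}. Its zero set $V\subset\C^{2l}$ is the \emph{center variety}. It consists of the systems that have an analytic first integral $xy+\cdots$.

Building on the work of Sibirsky \cite{Sib}, Jarrah, Laubenbacher and Romanovski \cite{JLR} attached to $S$ a binomial ideal $I_{sym}$, the \emph{Sibirsky ideal}, with $\Vs\subset V$. The variety $\Vs$ is the Zariski closure of the set of reversible systems, those with $b_{qp}=t^{p-q}a_{pq}$ for some $t\ne0$ \cite{Rom}. The main theorems of \cite{JLR} say that $I_{sym}$ is prime, and that $\Vs$ has dimension $l$ when all pairs are resonant and $l+1$ in all other cases. The same paper conjectures that $\Vs$ is an irreducible component of $V$ for every $S$.

We call a component $W$ of $V$ \emph{reduced} if the Bautin ideal coincides with the ideal of $W$ near a general point of $W$. Our first result proves the conjecture, in this stronger form, for the families of most interest.

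\begin{teo}\label{full}
Let $D$ be a finite nonempty set of integers $\ge2$. Let $S$ consist of all pairs with $p+q+1\in D$, or of all such pairs with $p\ge0$. Then $\Vs$ is a reduced component of $V$. In particular, for every $n\ge2$ it is a reduced component, of codimension $(n^2+3n-6)/2$, for the family of all systems of degree at most $n$.
\end{teo}

The conjecture fails for the following sets.

\begin{defin}
The set $S$ is \emph{vertical} if it has at least two nonresonant pairs and all its nonresonant pairs have the same first coordinate. It is \emph{rectangular} if, for some $k,n\ge1$,
\[
S\cup\{(0,0)\}=\{(ki,kj)\mid 0\le i\le n+1,\ 0\le j\le n\}\cup T,
\]
where either $T=\emptyset$, or $k=1$ and $T=\{(-1,q)\mid n_0\le q\le n\}$ with $2\le n_0\le n$.
\end{defin}

\begin{teo}\label{counter}
If $S$ is vertical or rectangular, then $\Vs$ is not a component of $V$. In the vertical case it is properly contained in the linear space $\{a_{kk}=b_{kk}\text{ for all }(k,k)\in S\}$, which lies in $V$. In the rectangular case it is a hypersurface in a reduced component of dimension $l+2$.
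\end{teo}

Theorem \ref{full} is a special case of the following converse. Let $M$ and $m$ be the largest values of $p$ and of $q$ on $S$.

\begin{teo}\label{class}
Assume that
\begin{enumerate}
\item[\rm(A)] $S$ contains a resonant pair, or a pair with $q\ge1$ whose weight divides all the weights of $S$;
\item[\rm(B)] $M\le m$, or $(M,0)\in S$, or $p\ge0$ for all $(p,q)\in S$.
\end{enumerate}
Then $\Vs$ is a component of $V$ if and only if $S$ is neither vertical nor rectangular. When it is a component, it is reduced.
\end{teo}

We do not classify all sets $S$. Condition (A) cannot be omitted, as an example in Section \ref{appl} shows. We do not know whether (B) can be omitted.

Theorem \ref{full} was known in low degrees. For quadratic and for homogeneous cubic nonlinearities it follows from the complete decompositions of $V$, see \cite{Dul,JLR}. For the full cubic family it was proved by von Bothmer \cite[Section 5]{vB}, with a computer calculation of a tangent space. Later work on the Sibirsky ideal \cite{GRT,GJR,PR,Rom} treats reversibility, other resonances and the toric structure; in \cite{PR}, $\Vs$ is called a component in the weaker sense of an irreducible subvariety.

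Components in arbitrary degree were found by Ilyashenko \cite{Il} for Hamiltonian systems, by Movasati \cite{Mov} for logarithmic systems, and by Zare \cite{Za} for pull-backs under generic polynomial maps whose two coordinates have the same degree. The last class does not include the fold $(x+y,xy)$, which gives the reversible systems. Gavrilov \cite{Ga} proved an analogous result for Abel equations.

From these papers we take the strategy of bounding the tangent space of $V$; see \cite{GM} for an account. They use the Picard--Lefschetz theory of an explicit first integral, whereas we work at the generic reversible system. In Section \ref{lin} we show that a tangent vector to $V$ gives a formal solution of a linear differential equation. In Section \ref{pol} we prove, using (A), that this solution is a Laurent polynomial. In Section \ref{newt} we find the polynomial solutions, using (B). The theorems are proved in Section \ref{appl}.

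\section{The Linearized Center Conditions}\label{lin}

We use the standard Jacobian criterion.

\begin{lem}\label{jac}
Let $W\subset V$ be an irreducible variety. Suppose that at some point of $W$ the differentials $dg_{kk}$ span a space of dimension $c\ge\operatorname{codim}W$. Then $c=\operatorname{codim}W$, and $W$ is a reduced component of $V$.
\end{lem}

\begin{proof}
Some $c$ focus quantities define a smooth germ of codimension $c$ that contains the germ of $W$. The two germs must coincide, so these quantities generate the ideal of $W$ locally.
\end{proof}

From now on the $a_{pq}$ are indeterminates and $\kk=\C(a)$. Let $\kappa$ be the greatest common divisor of the weights of $S$. Put $e=1$ if $S$ contains a pair with $p=-1$, and $e=0$ otherwise. The monomial $x^iy^j$ has degree $i+j$ and weight $i-j$. A \emph{series} is a formal sum of homogeneous Laurent polynomials whose degrees tend to $+\infty$. We write
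\[
\tx=x\partial_x,\qquad \ty=y\partial_y,\qquad F^*(x,y)=F(y,x).
\]
We call $F$ \emph{symmetric} if $F^*=F$ and \emph{antisymmetric} if $F^*=-F$. Define
\[
L_Af=A\,\tx f-A^*\ty f-(\tx A-\ty A^*)f .
\]
This operator is linear in $A$, and $(L_Af)^*=-L_Af^*$.

By the uniqueness of $\Psi$, replacing $(A,B)$ by $(B^*,A^*)$ replaces $\Psi$ by $\Psi^*$ and $g_{kk}$ by $-g_{kk}$. In particular, the $g_{kk}$ vanish on the linear space $\{B=A^*\}\subset\Vs$. Let $K$ be the $\kk$-vector space of all
\[
C=\sum_{(p,q)\in S}c_{pq}x^py^q,\qquad c_{pq}\in\kk,
\]
such that the focus quantities of $(A+\varepsilon C,\,A^*-\varepsilon C^*)$ vanish modulo $\varepsilon^2$. At a general point of $\{B=A^*\}$ the $dg_{kk}$ then span a space of dimension $l-\dim K$.

\begin{lem}\label{formal}
For every $C\in K$ there is an antisymmetric series $f$ such that
\begin{equation}\label{main}
L_Af=A^*C+AC^* .
\end{equation}
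All terms of $f$ have positive degree and weight divisible by $\kappa$, and $(xy)^ef$ is a power series. If $C$ has coefficients in $\C[a]$, so does $f$.
\end{lem}

\begin{proof}
Let $\Psi_0+\varepsilon\Psi_1$ be the series $\Psi$ of the perturbed system modulo $\varepsilon^2$. Then $\Psi_0$ is symmetric, $\Psi_1$ is antisymmetric of order at least $3$, and all their weights are divisible by $\kappa$. With $X=A\tx-A^*\ty$ we have
\[
X\Psi_0=0,\qquad X\Psi_1+C\tx\Psi_0+C^*\ty\Psi_0=0 .
\]
The power series $xA$ and $yA^*$ are coprime. Hence $\tx\Psi_0=\rho A^*$ and $\ty\Psi_0=\rho A$, where $\rho/(xy)$ is a symmetric power series with constant term $1$. The identity $\tx(\rho A)=\ty(\rho A^*)$ gives $X(\rho f)=\rho L_Af$ for every $f$. So $f=-\Psi_1/\rho$ solves \eqref{main}. If $e=0$, the axes are invariant and the first integral vanishes on them, so $xy$ divides $\Psi_1$. The other assertions are clear from the construction.
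\end{proof}

The next lemma will be applied to the homogeneous parts of $A$.

\begin{lem}\label{inj}
Let $E$ and $F$ be Laurent polynomials, with $E(x,x)\ne0$ and with $F\ne0$ antisymmetric. Then $L_EF\ne0$.
\end{lem}

\begin{proof}
Write $F=(x-y)^nF_1$, where $n\ge1$ and $F_1(x,x)\neq0$. Modulo $(x-y)^n$,
\[
L_EF\equiv n(x-y)^{n-1}(xE+yE^*)F_1\not\equiv0 .\qedhere
\]
\end{proof}

In the next two sections we assume that
\begin{equation}\label{two}
\text{$S$ contains two nonresonant pairs with different first coordinates.}
\end{equation}

\section{Polynomiality of the Solution}\label{pol}

We first treat an easy generic case of a moment problem, of the kind that arises in the center problem for Abel equations (see \cite{PM}). A dot denotes $z\,d/dz$, and $\langle\,\cdot\,\rangle$ denotes the constant term in $z$.

\begin{lem}\label{mom}
Let $H=\sum_wc_w(z^w+z^{-w})$, where $w$ runs over a finite set of positive integers with greatest common divisor $\kappa$, and the $c_w$ are algebraically independent over $\mathbb{Q}$. Let $F$ be a Laurent polynomial in $z^\kappa$ with $F(1/z)=-F(z)$. If $\langle H^j\dot HF\rangle=0$ for all $j\ge0$, then $F=0$.
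\end{lem}

\begin{proof}
For $F$ of bounded degree, the claim is that a matrix over $\mathbb{Q}[c]$ has full column rank. It is therefore enough to prove it for positive real $c_w$. Put $z=\exp(i\vartheta)$. By parity, periodicity and the Weierstrass approximation theorem,
\[
\int_0^{\pi/\kappa}\chi(H)\,\frac{dH}{d\vartheta}\,F\,d\vartheta=0
\]
for every continuous function $\chi$. On $[0,\pi/\kappa]$ the function $H$ takes its maximum only at $0$, and it is strictly decreasing near $0$. Taking $\chi$ supported near this maximum, we find that $F$ vanishes for small $\vartheta$.
\end{proof}

\begin{pro}\label{poly}
If {\rm(A)} holds, the series $f$ of Lemma \ref{formal} is a Laurent polynomial.
\end{pro}

\begin{proof}
We may assume that $C$ has coefficients in $\C[a]$. Let $(p,q)$ be a pair given by (A). Put $\tau=a_{pq}$ and $A_0=1-\tau x^py^q$, and let $a'=(a_s)$ denote the remaining parameters. Write
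\[
L_A=L_{A_0}+\sum_s a_sL_s,\qquad f=\sum_\mu f_\mu a'^\mu .
\]
Each $f_\mu$ is an antisymmetric series over $\C[\tau]$. Equation \eqref{main} becomes
\begin{equation}\label{rec}
L_{A_0}f_\mu=G_\mu-\sum_sL_sf_{\mu-\mathbf e_s},
\end{equation}
where the $\mathbf e_s$ are the unit vectors and the $G_\mu$ are Laurent polynomials, almost all zero. We first show that each $f_\mu$ is a Laurent polynomial.

\medskip\noindent
\emph{Case 1: $q\ge1$, and $w=p-q\ne0$ divides all the weights.} By induction, the right side of \eqref{rec} is a Laurent polynomial. So for large $i+j$ the coefficients $\varphi_{ij}$ of $f_\mu$ satisfy
\begin{equation}\label{three}
(i-j)\varphi_{ij}=\tau(i-2p)\varphi_{i-p,j-q}-\tau(j-2p)\varphi_{i-q,j-p}.
\end{equation}
Since $\varphi_{ii}=0$, the support of $f_\mu$ lies in finitely many translates of $\mathbb{N}(p,q)+\mathbb{N}(q,p)$.

Suppose that the support is infinite, and let $N$ be large. Among the nonzero $\varphi_{ij}$ with $i+j\ge N$, choose one with $|i-j|$ minimal. By antisymmetry we may take $i-j=rw$ with $r\ge1$. We have $j>p$. Indeed, if $w<0$ then $j\ge N/2$. If $w>0$ then $p>q\ge1$, so both coordinates tend to infinity along the support.

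At the point $(i+q,j+p)$, equation \eqref{three} reads
\[
(r-1)w\,\varphi_{i+q,j+p}=\tau(i-w-p)\varphi_{i-w,j+w}-\tau(j-p)\varphi_{ij}.
\]
The left side vanishes by minimality. If $r\ge2$, then $\varphi_{i-w,j+w}=0$ for the same reason. If $r=1$, then $\varphi_{i-w,j+w}=\varphi_{ji}=-\varphi_{ij}$, and the right side equals $-2\tau(j-p)\varphi_{ij}$. In both cases $\varphi_{ij}=0$, a contradiction.

\medskip\noindent
\emph{Case 2: $p=q$.} Put $x=rz$ and $y=r/z$. Then $A_0=1-\tau r^{2p}$ and
\[
L_A=\tfrac12(A+A^*)\,z\partial_z+\tfrac12(A-A^*)\,r\partial_r-(\tx A-\ty A^*).
\]
In particular $L_{A_0}=A_0\,z\partial_z$. An antisymmetric series has no terms free of $z$. So \eqref{rec} shows inductively that $A_0^{2|\mu|+1}f_\mu$ is a Laurent polynomial. We must exclude a pole at each root $r_0$ of $A_0$, taken in an algebraic closure of $\C(\tau)$.

Expand in powers of $\eta=r-r_0$. Give $\eta$ height $1$ and each $a_s$ height $2$. All terms of $f$ have height at least $-1$. The operator $L_A$ raises the height by at least $1$, and the part of it that raises the height by exactly $1$ is
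\[
c\,\eta\,z\partial_z+\dot H\,\partial_\eta,\qquad
c=A_0'(r_0)\ne0,\qquad \dot H=\tfrac12r_0\,(A-A^*)|_{r=r_0}.
\]
Here $H$ can be taken as in Lemma \ref{mom}, because its coefficients $c_w$ are nonzero linear forms in disjoint sets of the $a_s$.

Suppose that the polar part of $f$ at $\eta=0$ is nonzero. By \eqref{main}, its image under $L_A$ has no pole. Let $\sum_{n\ge n_1}\eta^{\sigma-2n}F_n(z)$ be its part of least height $\sigma$. Thus $F_n$ has degree $n$ in $a'$, $F_{n_1}\ne0$, and $\sigma<2n_1$. Comparing terms of height $\sigma+1$ gives
\[
c\,\dot F_{n+1}=(2n-\sigma)\dot HF_n\qquad(n\ge n_1).
\]
Hence $\langle\dot HF_n\rangle=0$, and for $j\ge1$
\[
(2n-\sigma)\langle H^j\dot HF_n\rangle=-cj\,\langle H^{j-1}\dot HF_{n+1}\rangle .
\]
By induction on $j$, all these moments vanish. Lemma \ref{mom} gives $F_{n_1}=0$, a contradiction.

\medskip
It remains to show that almost all $f_\mu$ are zero. Let $d_s$ be the degree of the monomial with coefficient $a_s$, so that $L_s$ is homogeneous of degree $d_s$. By Lemma \ref{inj}, $L_{A_0}$ preserves the lowest degree of a nonzero antisymmetric Laurent polynomial, and raises its highest degree by exactly $p+q$. Induction in \eqref{rec} now gives a constant $N$ such that the degree $d$ of any term of any $f_\mu$ satisfies
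\[
-N\le d-\sum_s\mu_sd_s\le N-(p+q)|\mu| .
\]
This is impossible when $|\mu|$ is large.
\end{proof}

\section{Polynomial Solutions and Newton Polygons}\label{newt}

In this section we assume \eqref{two}, (A) and (B). Note that (A) gives $m\ge1$. We fix $C\in K$ and the corresponding Laurent polynomial $f$.

For $\lambda=(\alpha,\beta)\in\mathbb{R}^2$, let $\deg_\lambda F$ be the maximum of $\alpha i+\beta j$ over the terms $x^iy^j$ of $F$. Let $\ini_\lambda F$ be the sum of the terms that attain it. Put $h=\deg_\lambda A$ and $h^*=\deg_\lambda A^*$; both are nonnegative. Divisibility refers to the ring $\kk[x^{\pm1},y^{\pm1}]$.

\begin{lem}\label{cop}
For every $\lambda$, including $\lambda=0$, the polynomial $\ini_\lambda A$ is a monomial or is irreducible, and it is coprime to $\ini_\lambda A^*$.
\end{lem}

\begin{proof}
If $\ini_\lambda A$ is not a monomial, it is linear in some $a_{pq}$ with a monomial coefficient. So it is irreducible by Gauss's lemma. Suppose that it is associated to $\ini_\lambda A^*$. Comparing ratios of coefficients, we see that both involve the same pairs of $S\cup\{(0,0)\}$, and that all these pairs have the same weight. Then $\lambda$ is a multiple of $(1,-1)$, and this weight is both the largest and the smallest weight of $S\cup\{(0,0)\}$. This contradicts \eqref{two}.
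\end{proof}

The next lemma says that the deformation comes from a polynomial vector field $U\tx-U^*\ty$.

\begin{lem}\label{ideal}
We have $f=AU^*-A^*U$ for some $U\in x^{-e}\kk[x,y]$. In any such $U$, all nonconstant terms have positive degree.
\end{lem}

\begin{proof}
Put $P=x^eA$ and $Q=y^eA^*$. We claim that the common zeros of $P$ and $Q$ over $\overline\kk$ are simple, and that the polynomial $(xy)^ef$ vanishes at them. We distinguish three kinds of points.

On either axis, the restrictions of $P$ and $Q$ are nonzero and involve disjoint sets of parameters. So the only possible common zero there is the origin, when $e=1$. It is simple, and $xyf$ vanishes at it.

Consider next the points $x=\zeta y\ne0$, where $\zeta^\kappa=1$. At these points $F=F^*$ whenever the weights of $F$ are divisible by $\kappa$. So $f=0$ there, and
\[
\tx A\,\ty A^*-\ty A\,\tx A^*=(\tx A+\ty A)(\tx A-\ty A).
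\]
The polynomial $A(\zeta y,y)$ is irreducible in $\kk[y]$ and has constant term $1$. Each factor on the right restricts to $y$ times a nonzero polynomial of smaller degree than $A(\zeta y,y)$. So neither factor vanishes at a root of $A(\zeta y,y)$.

Finally, consider the set
\[
Z=\{(a,x,y)\in\C^l\times(\C^*)^2\mid A=A^*=0,\ (x/y)^\kappa\ne1\}.
\]
Homogenize in $a$ by replacing the constant term $1$ by $a_0$. For fixed $(x,y)$, the linear forms $A$ and $A^*$ are independent. So $Z$ is open in a projective bundle, and if nonempty it is smooth and irreducible of dimension $l$. The remaining common zeros form the generic fiber of $Z\to\C^l$, and are therefore simple. The function
\[
\Delta=\tx A-\ty A^*=-\sum p\,a_{pq}(x^py^q-x^qy^p)
\]
does not vanish identically on $Z$. Otherwise, for general $(x,y)$, it would be a linear combination of the forms $A$ and $A^*$. Since it does not involve $a_0$, it would be a multiple of $A-A^*$, contrary to \eqref{two}. So $\Delta$ has no zeros on the generic fiber. There \eqref{main} reduces to $\Delta f=0$, and the claim follows.

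By the Nullstellensatz, $(xy)^ef=PF_1-QF_2$ for some $F_1,F_2\in\kk[x,y]$. Since $f$ is antisymmetric, we can take $U=x^{-e}(F_2+F_1^*)/2$. The monomials $x^{-1}$ and $x^{-1}y$ cannot occur in $U$, because $f$ has no terms of degree $-1$ or $0$.
\end{proof}

Assume for the moment that $f\ne0$, and put
\[
\psi(\lambda)=\deg_\lambda f-\max(h,h^*).
\]
This function is continuous, piecewise linear, and symmetric in $\alpha$ and $\beta$.

\begin{lem}\label{psi}
We have $\psi\le0$ for $\alpha,\beta\ge0$. If $M\le m$ or $e=0$, then $\psi\le0$ also for $\alpha\beta\le0$.
\end{lem}

\begin{proof}
The right side of \eqref{main} has $\lambda$-degree at most $h+h^*$. So if $\psi(\lambda)>0$, the part of $L_A$ of highest $\lambda$-degree annihilates $\ini_\lambda f$. Lemma \ref{inj} now gives $\psi(1,1)\le0$.

Let $\lambda$ be generic, with $\psi(\lambda)>0$. Let $n$ be the exponent of $\ini_\lambda f$, and let $v$ be the point that maximizes $\lambda$ on the union of the supports of $A$ and $A^*$. Then $\psi=\lambda\cdot(n-v)$. If $c_1$ and $c_2$ are the coefficients of $A$ and $A^*$ at $v$, the annihilation means that
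\begin{equation}\label{vert}
c_1(n_1-v_1)=c_2(n_2-v_2).
\end{equation}
When $c_1c_2\ne0$ and $v_1\ne v_2$, the ratio $c_1/c_2$ is transcendental. Hence $n-v$ is parallel to an axis, or else both $v$ and $n$ lie on the diagonal. By \eqref{two}, a diagonal point cannot maximize $\pm(1,-1)$. So the boundary of $\{\psi>0\}$ lies on the axes, and in each open quadrant $\psi$ is positive everywhere or nowhere. This proves the first assertion.

For the second, suppose that $\psi>0$ for all $\alpha>0>\beta$. Below, $\epsilon>0$ is small.

Let $M\le m$, and take $\lambda=(1,-\epsilon)$. Since $\psi(1,0)\le0$, we have $n_1=v_1$ and $n_2<v_2$. Then $c_2=0$ by \eqref{vert}. It follows that $v_1=M=m$, and that the coefficient of $x^M$ in $A^*$ has order $o>v_2$ in $y$. Now compare the coefficients of $x^{2M}$ in \eqref{main}. On the left the order in $y$ is exactly $o+n_2$, and on the right it is at least $o+v_2$. This is a contradiction.

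Let $e=0$, and take $\lambda=(\epsilon,-1)$. Since $f$ is a polynomial, $n_2=v_2=0$ and $n_1>v_1$. Then $c_1=0$, so
\[
\deg f(x,0)>\deg A^*(x,0)>\deg A(x,0).
\]
For $y=0$, the left side of \eqref{main} has degree $\deg f(x,0)+\deg A(x,0)$, and the right side has smaller degree. This is again a contradiction.
\end{proof}

\begin{lem}\label{div}
Let $U$ be as in Lemma \ref{ideal}. Suppose that $\psi(\lambda)\le0$ and $\deg_\lambda U>0$, and that $\beta\ne0$ or $h\le h^*$. Then $\ini_\lambda A$ divides $\ini_\lambda U$.
\end{lem}

\begin{proof}
We may take $\lambda$ integral, since in irrational directions $\ini_\lambda A$ is a monomial. We claim that there is $\phi\in\kk[y^{\pm1}]$ such that $f_1=f-\phi A$ has $\lambda$-degree at most $h^*$. If $h\le h^*$, take $\phi=0$.

Let $h>h^*$. Whenever $\deg_\lambda\phi\le0$, the polynomial
\[
L_A(\phi A)=\phi A\,\ty A^*-A^*\ty(\phi A)
\]
has $\lambda$-degree at most $h+h^*$, and hence so does $L_Af_1$. If $\deg_\lambda f_1>h^*$, it follows that $\tx(\ini_\lambda f_1/\ini_\lambda A)=0$. Since $\beta\ne0$, this quotient is a monomial in $y$. Its $\lambda$-degree is at most $0$, because $\psi(\lambda)\le0$. Adding it to $\phi$ lowers $\deg_\lambda f_1$. Starting from $\phi=0$, we obtain the claim in finitely many steps.

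Now $A^*U=A(U^*-\phi)-f_1$, and $\deg_\lambda(A^*U)>h^*$. So $\ini_\lambda A$ divides $\ini_\lambda A^*\ini_\lambda U$, and Lemma \ref{cop} applies.
\end{proof}

\begin{pro}\label{onevar}
In Lemma \ref{ideal} one can take $U\in\kk[x]$.
\end{pro}

\begin{proof}
We may assume $f\neq0$. Choose $U$ of least degree, and suppose that $\deg_yU>0$. Put $u(\lambda)=\deg_\lambda U$. At $\lambda=(1,1)$ we have $u>0\ge\psi$, so the initial forms of $AU^*$ and $A^*U$ agree. By Lemma \ref{cop},
\[
\ini_{(1,1)}U=\gamma\,\ini_{(1,1)}A
\]
for a symmetric homogeneous Laurent polynomial $\gamma$. If $\gamma$ is a polynomial, then $U-\gamma A$ gives the same $f$ and has smaller degree, a contradiction. Let $x^iy^j$, with $i\ge j$, be the term of $\gamma$ with the least $j$. It suffices to prove that $j\ge0$.

We first examine $\lambda=(1,0)$ when $M>m$. Then $\deg_x(AU^*)=M+\deg_yU$ exceeds $\deg_xf$, by Lemma \ref{psi}. So the initial forms of $AU^*$ and $A^*U$ agree. Hence $\ini_{(1,0)}A$ divides $\ini_{(1,0)}U$. Also $\deg_xU=M-m+\deg_yU>\deg_yU$, so $U$ has a term of positive weight.

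\medskip\noindent
\emph{Case 1: $U$ has a term of positive weight.} Then $u(1,\beta)>0$ for $|\beta|\le1$, while $u(0,-1)\le0$. Rotate $\lambda$ clockwise from $(1,1)$, and let $\lambda_1=(\alpha_1,\beta_1)$ be the first direction with $u(\lambda_1)\le0$. We have $\alpha_1\ge0$ and $\alpha_1+\beta_1<0$.

For every $\lambda$ in the open sector between $(1,1)$ and $\lambda_1$, the form $\ini_\lambda A$ divides $\ini_\lambda U$. For $\beta>0$ this follows from Lemmas \ref{psi} and \ref{div}. For $\beta=0$ it follows from the same lemmas if $M\le m$, and it was shown above if $M>m$. For $\beta<0$ we use (B): either the two lemmas apply, or $(M,0)\in S$ and $\ini_\lambda A$ is a monomial.

Near a point $\lambda_0$ of the sector, $u-h$ is therefore the $\lambda$-degree of the Laurent polynomial $\ini_{\lambda_0}U/\ini_{\lambda_0}A$, which is a convex function of $\lambda$. So $u-h$ is convex on the whole sector. Near the side $(1,1)$ it equals the linear function $\alpha i+\beta j$. Consequently
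\[
0\ge(u-h)(\lambda_1)\ge\alpha_1i+\beta_1j\ge(\alpha_1+\beta_1)j,
\]
and $j\ge0$.

\medskip\noindent
\emph{Case 2: $M\le m$, and $U$ has a term of negative weight.} This term has positive degree, so $u(\alpha,1)>0$ for $|\alpha|\le1$. Rotate $\lambda$ counterclockwise from $(1,1)$ until $u\le0$ or until $\lambda=(-1,0)$, and call the final direction $(\alpha_1,\beta_1)$. There $u\le h$, since $u(-1,0)\le e=h(-1,0)$. Also $\beta_1\ge0$ and $\alpha_1+\beta_1<0$. Lemmas \ref{psi} and \ref{div} apply throughout the open sector. As before, we get $0\ge\alpha_1j+\beta_1i\ge(\alpha_1+\beta_1)j$, so $j\ge0$.

\medskip\noindent
\emph{Case 3: $M\le m$, and $U\in\kk[xy]$.} Then $f=U(A-A^*)$. At $\lambda=(1,-1+\epsilon)$ with $\epsilon>0$ small, this gives $\psi=u>0$, contrary to Lemma \ref{psi}.
\end{proof}

\begin{pro}\label{kernel}
We have $\dim K\le2$, and $\dim K\le1$ unless $S$ is rectangular.
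\end{pro}

\begin{proof}
For $U\in\kk[x]$, a direct computation gives
\[
L_A(AU^*-A^*U)=A^*E+AE^*,\qquad E=U\tx A-U^*\ty A-A\tx U .
\]
Since $A$ and $A^*$ are coprime, \eqref{main} shows that $C-E$ is $A$ times an antisymmetric Laurent polynomial. Thus there is a Laurent polynomial $\nu$ such that
\begin{equation}\label{last}
\nu A=C-U\tx A+U^*\ty A,\qquad \nu+\nu^*=-\tx U-\ty U^* .
\end{equation}
These equations are linear, and $U=1$, $\nu=0$, $C=(\tx-\ty)A$ is a solution. Subtracting a multiple of it, we arrange that $U(0)=0$. If now $U=0$, then comparing Newton polygons shows that $\nu$ is constant, so $\nu=0$ and $C=0$.

Otherwise, scale $U$ to be monic of degree $k\ge1$. It suffices to show that $C$ is then uniquely determined and that $S$ is rectangular.

By \eqref{last}, $\deg_\lambda\nu\le\max(0,k\alpha,k\beta)$ for all $\lambda$. So $\nu$ is a polynomial of degree at most $k$. The coefficients of $x^{M+k}$ and of $y^{m+k}$ in the first equation show that $\nu$ contains the terms $-Mx^k$ and $my^k$. The second equation then gives
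\[
k=M-m.
\]
Setting $y=0$ in the first equation and comparing leading coefficients, we get $\deg A(x,0)=M$. That is, $(M,0)\in S$. In the same way, the coefficient of $x^{-e}$ gives $(-e,m)\in S$.

Next we show that $(M,m)\in S$. The form $E_0=\ini_{(1,1)}A$ divides $x^k\tx E_0-y^k\ty E_0$. By Euler's identity it divides $(x^k+y^k)\tx E_0$. If $E_0$ were not a monomial, it would be irreducible, and with its generic coefficients it would divide neither factor. So $E_0$ is a monomial. Taking initial forms in the directions $(1+\epsilon,1)$ and $(1,1+\epsilon)$ gives $\tx E_0=ME_0$ and $\ty E_0=mE_0$, as required. In particular, neither the coefficient of $x^M$ in $A$ nor the coefficient of $y^m$ is a monomial.

Write $A=\sum x^pA_p(y)$, and let $M-r$ be the largest exponent below $M$ that occurs. We have
\[
(\nu+MU)A=C-U(\tx-M)A+U^*\ty A .
\]
If $r<k$, the leading coefficient in $x$ of the right side is $rA_{M-r}$, so $A_M$ divides $A_{M-r}$. This is impossible, since $A_M$ is not a monomial and the two involve disjoint sets of parameters. Hence $r\ge k$, and $\nu+MU$ does not depend on $x$. Likewise, the identity
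\[
(\nu-mU^*)A=C-U\tx A+U^*(\ty-m)A
\]
shows that $\nu-mU^*$ does not depend on $y$. So $\nu+MU-mU^*$ is a constant. By the second equation of \eqref{last}, this constant is $0$ and $\tx U=kU$. Therefore $U=x^k$ and
\[
C=x^k(\tx-M)A-y^k(\ty-m)A .
\]

The support of $C$ lies in $S$, and terms coming from different coefficients of $A$ cannot cancel. So for each $(p,q)\in S\cup\{(0,0)\}$ we have $(p+k,q)\in S$ unless $p=M$, and $(p,q+k)\in S$ unless $q=m$. It follows that $p\equiv M$ and $q\equiv m\pmod k$ for all these pairs. Since $(0,0)$ is among them, all coordinates are divisible by $k$, and $S$ is rectangular with $n=m/k$.
\end{proof}

\section{Applications to Polynomial Families}\label{appl}

\begin{proof}[Proof of Theorem \ref{counter}]
Let $S$ be vertical, and let $p$ be the first coordinate of its nonresonant pairs. Suppose that $a_{kk}=b_{kk}$ for all resonant pairs, and put
\[
\omega(t)=1-\sum a_{kk}t^k,\qquad
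R=\sum_{q\ne p}\frac{a_{pq}y^{q-p}+b_{qp}x^{q-p}}{q-p}.
\]
With $t=xy$ we have
\[
t^{-p}\Big(B\,\frac{dx}x+A\,\frac{dy}y\Big)=\omega(t)\,t^{-p-1}dt-dR .
\]
For $p=-1$ this gives the first integral $\int_0^{xy}\omega(t)\,dt-R=xy+\cdots$. For $p\ge0$, the function $(xy)^pR$ is a polynomial that vanishes at the origin. By the implicit function theorem, the equation
\[
\int_0^\xi\omega\big(xy\exp(s)\big)\exp(-ps)\,ds=-(xy)^pR
\]
has an analytic solution $\xi(x,y)$ with $\xi(0,0)=0$. The function $\Phi=xy\exp(\xi)$ satisfies $\omega(\Phi)\Phi^{-p-1}d\Phi=\omega(t)t^{-p-1}dt-dR$, so it is a first integral. Thus the linear space $\{a_{kk}=b_{kk}\}$ lies in $V$. It contains $\Vs$ and has dimension at least $l+2$.

Now let $S$ be rectangular. For $c\in\C$, substitute $x(1+cx^k)^{-1/k}$ for $x$ in \eqref{sys}, and multiply the resulting vector field by $(1+cx^k)^n$. The monomials of $A$ and of $B$, including the constant terms, change respectively by
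\[
x^py^q\longmapsto x^py^q(1+cx^k)^{n+1-p/k},\qquad
x^qy^p\longmapsto x^qy^p(1+cx^k)^{n-q/k}.
\]
So the new system belongs to the same family, and it has a center if the old one does. We obtain a polynomial map $\C\times\Vs\to V$. The closure $W$ of its image is irreducible and contains $\Vs$.

The reversible system with $A=1+y^k$ and $B=1+x^k$ is sent to a system with $a_{kk}=-(n+1)c$ and $b_{kk}=0$. For $c\ne0$ this system is not in $\Vs$. Hence $\dim W\ge l+2$. A rectangular set satisfies \eqref{two}, (A) and (B). By Proposition \ref{kernel}, the $dg_{kk}$ have rank at least $l-2$ at some point of $\Vs\subset W$. By Lemma \ref{jac}, $W$ is a reduced component of dimension $l+2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
By Theorem \ref{counter}, we may assume that $S$ is neither vertical nor rectangular.

If $S$ has at most one nonresonant pair, the codimension of $\Vs$ equals the number of resonant pairs. For $(k,k)\in S$ the linear part of $g_{kk}$ is $b_{kk}-a_{kk}$. So Lemma \ref{jac} applies at the origin of $\C^{2l}$.

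Otherwise \eqref{two} holds, and $\Vs$ has codimension $l-1$. By Proposition \ref{kernel}, the $dg_{kk}$ have rank at least $l-1$ at a general point of $\{B=A^*\}$. Lemma \ref{jac} applies again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{full}]
Let $n=\max D$. If $n=2j+1$, then $S$ contains the resonant pair $(j,j)$. If $n=2j$, it contains $(j-1,j)$, which has weight $-1$. So (A) holds. Since $M=n-1\le m$, condition (B) holds and $S$ is not rectangular. Since $S$ contains $(0,n-1)$ and $(n-1,0)$, it is not vertical. Theorem \ref{class} now applies. For the full family of degree $n$ we have $l=(n^2+3n-4)/2$, and the codimension is $l-1$.
\end{proof}

We close with three examples.

The set $\{(-1,2),(-1,3)\}$ is vertical and gives a family of cubic Hamiltonian systems. Adding further pairs $(-1,q)$ makes $\dim V-\dim\Vs$ arbitrarily large.

The rectangular set with $k=n=1$ gives the quartic family
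\begin{align*}
\dot x&=x(1-a_{10}x-a_{01}y-a_{20}x^2-a_{11}xy-a_{21}x^2y),\\
\dot y&=-y(1-b_{01}y-b_{10}x-b_{02}y^2-b_{11}xy-b_{12}xy^2).
\end{align*}
Here $\Vs$ has dimension $6$ and lies in a component of dimension $7$ of $V\subset\C^{10}$.

Finally, let $S=\{(1,0),(-1,2)\}$. This set is neither vertical nor rectangular, it satisfies (B), and it contains a pair of weight $1$. Its systems are the quadratic systems with $a_{01}=b_{10}=0$, and all of them have a center \cite{Dul,JLR}. So $V=\C^4$, while $\Vs$ has dimension $3$. Thus even the requirement $q\ge1$ cannot be removed from (A).

\end{document}
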